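# Uniqueness of normalized ground states and the complete stability diagram for the planar NLS with a point interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing nonlinear Schrödinger equation in the plane with a point interaction. We prove that the energy ground state of Adami, Boni, Carlone and Tentarelli is unique up to a phase, for every mass and every subcritical power. We also decide the orbital stability of the positive radial standing wave for every power and every frequency. The main tool is that the $(p-2)$-th power of the charge is a strictly increasing, strictly concave function of the frequency. Finally, we show that uniqueness can fail in dimension three.

## 1. Introduction

### Setting

Fix $\alpha\in\mathbb R$ and $p>2$. With $\gamma$ Euler's constant, put
$$\omega_0=4e^{-4\pi\alpha-2\gamma},\qquad \beta_\lambda=\frac1{4\pi}\log\frac\lambda{\omega_0},\qquad \mathcal G_\lambda(x)=\frac{K_0(\sqrt\lambda|x|)}{2\pi}.$$
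The point-interaction Laplacian $H_\alpha$ on $\mathbb R^2$ has form domain $D=\{v=\phi_\lambda+q\mathcal G_\lambda:\phi_\lambda\in H^1,\ q\in\mathbb C\}$. Its form $Q$ is given by
$$Q_\lambda(v):=Q(v)+\lambda\|v\|_2^2=\|\nabla\phi_\lambda\|_2^2+\lambda\|\phi_\lambda\|_2^2+\beta_\lambda|q|^2 .$$
The number $q$ is the *charge* of $v$. The bottom of the spectrum of $H_\alpha$ is the eigenvalue $-\omega_0$.

The energy and the action are
$$E(v)=\tfrac12Q(v)-\tfrac1p\|v\|_p^p,\qquad S_\omega(v)=E(v)+\tfrac\omega2\|v\|_2^2.$$
A *ground state of mass $\mu$* is a minimizer of $E$ on $D_\mu=\{v\in D:\|v\|_2^2=\mu\}$. A *bound state* is a nonzero solution of
$$H_\alpha u+\omega u=|u|^{p-2}u. \tag{1.1}$$
It gives a standing wave $e^{i\omega t}u$ of $i\partial_t\psi=H_\alpha\psi-|\psi|^{p-2}\psi$. The wave is *stable* if solutions that start close enough to $u$ in $D$ are global and stay in any prescribed neighbourhood of $\{e^{i\theta}u\}$. Otherwise it is *unstable*.

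Let $d(\omega)$ be the infimum of $S_\omega$ on the Nehari manifold $N_\omega=\{v\ne0:Q_\omega(v)=\|v\|_p^p\}$.

### Best previous results

Adami, Boni, Carlone and Tentarelli [1] proved that for $2<p<4$ ground states of every mass exist and are positive, radial and decreasing up to a phase. They proved that the *set* of ground states is stable, and left uniqueness open [1, Appendix C].

At fixed frequency the following facts are known. We will use them.

* **(K1)** [1, 7] If $\omega\le\omega_0$, then $d(\omega)=0$. If $\omega>\omega_0$, then $d(\omega)$ is attained. Up to a phase, each minimizer is a positive, radial, strictly decreasing bound state with positive charge.
* **(K2)** (Fukaya [6]) Equation (1.1) has exactly one positive radial solution $u_\omega$ if $\omega>\omega_0$, and none otherwise. The operator $L_+=H_\alpha+\omega-(p-1)u_\omega^{p-2}$ is injective. The operator $L_-=H_\alpha+\omega-u_\omega^{p-2}$ is nonnegative, with kernel spanned by $u_\omega$.

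Write $M(\omega)=\|u_\omega\|_2^2$, and let $q(\omega)$ be the charge of $u_\omega$. Fact (K2) does not give uniqueness at fixed mass, since different frequencies might have the same mass.

Fukaya, Georgiev and Ikeda [7] proved stability for $\omega$ near $\omega_0$. For sufficiently large $\omega$ they proved stability if $p\le4$ and instability if $p>4$. Finco and Noja [5] proved instability by blow-up for $p>4$ at high frequencies. To my knowledge, uniqueness for all masses and the classification of all frequencies have remained open. In dimension one, stability is decided by explicit formulas [8], which are not available here.

### New results

Let $U\in H^1(\mathbb R^2)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$.

**Theorem A (shape of the branch).** *For all $p>2$ and $\alpha\in\mathbb R$, the functions $q$ and $M$ are smooth on $(\omega_0,\infty)$, and*
$$(q^{p-2})'>0,\qquad (q^{p-2})''<0 .$$
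*If $p\le4$, then $M'>0$ everywhere. If $p>4$, there is $\omega_*>\omega_0$ such that $M'>0$ on $(\omega_0,\omega_*)$, $M'<0$ on $(\omega_*,\infty)$, and $M''(\omega_*)<0$.*

**Theorem B (prescribed mass).** *Let $\alpha\in\mathbb R$ and $\mu>0$.*

1. *Suppose that $2<p<4$, or that $p=4$ and $\mu<\|U\|_2^2$. Then, among all frequencies, there is exactly one positive radial bound state $u_{\omega_\mu}$ of mass $\mu$. The ground states of mass $\mu$ are exactly the functions $e^{i\theta}u_{\omega_\mu}$. The frequency $\omega_\mu$ and the charge $q(\omega_\mu)$ are smooth and strictly increasing in $\mu$.*
2. *If $p=4$ and $\mu\ge\|U\|_2^2$, there is no ground state and no positive radial bound state of mass $\mu$.*
3. *If $p>4$, the number of positive radial bound states of mass $\mu$ is exactly two, one or zero according as $\mu<M(\omega_*)$, $\mu=M(\omega_*)$ or $\mu>M(\omega_*)$.*

The new content of Theorem B is the uniqueness and the exact count.

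**Theorem C (stability).** *If $2<p\le4$, the wave $e^{i\omega t}u_\omega$ is stable for every $\omega>\omega_0$. If $p>4$, it is stable for $\omega_0<\omega<\omega_*$ and unstable for $\omega\ge\omega_*$.*

The existence and symmetry theorem of [1] also holds in $\mathbb R^3$ for $2<p<3$, by [2]. Uniqueness does not carry over.

**Theorem D (dimension three).** *In $\mathbb R^3$, for every $p<3$ sufficiently close to $3$:*

1. *for some $\alpha$ there are two distinct positive ground states of mass $1$;*
2. *for some $\alpha$ there are two distinct positive radial bound states of frequency $1$.*

Fukaya [6] noted that his uniqueness proof does not extend to $\mathbb R^3$. Part 2 shows that the statement itself fails there.

**Method.** In scale-invariant variables, the solutions $u_\omega$ sweep out a surface invariant under a three-dimensional flow. The concavity of $q^{p-2}$ is the limit, as $r\to0$, of a concavity property of this surface. We prove that property by two different arguments, one on each side of the zero of a solution of the linearized equation. The use of $-ru'/u$ and of the scaling derivative in Section 3 follows Kwong [10]. The passage from action to energy in Section 5 follows Dovetta, Serra and Tilli [4].

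Throughout,
$$\sigma=p-2,\qquad k=\frac2\sigma,\qquad \kappa=\frac q{2\pi},\qquad g=\kappa^\sigma .$$
In Sections 2–4, $r=|x|$, $t=\log r$ and $\ell=2\pi\alpha-t$.

## 2. Regularity of the branch

The operator $L_+:D\to D^*$ is an injective compact perturbation of an isomorphism, so it is invertible. Apply the implicit function theorem to $H_\alpha u+\omega u=u_+^{p-1}$ on real radial functions. For $\omega>\omega_0$ the resolvent
$$(H_\alpha+\omega)^{-1}=(-\Delta+\omega)^{-1}+\beta_\omega^{-1}\langle\mathcal G_\omega,\cdot\rangle\mathcal G_\omega$$
has a positive kernel. The resulting solutions are therefore positive, and they equal $u_\omega$ by (K2). Thus $\omega\mapsto u_\omega\in D$ is $C^1$, and it is $C^2$ if $p>3$. In particular,
$$d=\frac{\sigma}{2p}\|u_\omega\|_p^p,\qquad d'=\frac M2 . \tag{2.1}$$

By [6, Section 2], $u=u_\omega$ satisfies
$$u''+\frac{u'}r=\omega u-u^{p-1}. \tag{2.2}$$
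Moreover $u=\kappa\ell+o(1)$ and $ru'\to-\kappa$ as $r\to0$, and $u,u'$ decay exponentially. We need differentiable versions of these asymptotics.

**Lemma 1.** *Locally in $\omega$,*
$$u_\omega(r)=\omega^{1/\sigma}W(\sqrt\omega\,r;c(\omega)),$$
*where $c$ is smooth and positive, $c'\neq0$, and $W(s;c)$ is a smooth family of positive solutions of (2.2) with frequency $1$. The function $\kappa(\omega)$ is smooth, and*
$$W(s;c)=cK_0(s)\bigl(1+O(e^{-\sigma s})\bigr)\quad(s\to\infty), \tag{2.3}$$
$$u_\omega(r)=\kappa(\omega)\ell+O(r)\quad(r\to0). \tag{2.4}$$
*The error bounds are locally uniform in the parameter. They also hold for all derivatives of the errors, in $(s,c)$ and in $(t,\omega)$ respectively.*

*Proof.* Fix $\omega_1$, and let $W_1$ be $u_{\omega_1}$ rescaled to frequency $1$. It is a decaying solution of a linear equation that is an exponentially small perturbation of the modified Bessel equation. Hence $W_1/K_0\to c_1\in(0,\infty)$.

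Near infinity, put $W=cK_0y$ and solve
$$y(s)=1-c^\sigma\int_s^\infty\frac1{zK_0(z)^2}\int_z^\infty \xi K_0(\xi)^p\,y(\xi)^{p-1}\,d\xi\,dz .$$
For $s_0$ large and $c$ near $c_1$, the right side is a smooth uniform contraction of the ball $\|y-1\|_\infty\le\frac12$ in $C_b([s_0,\infty))$. This gives $W(\cdot;c)$, smooth in $c$, with $W(\cdot;c_1)=W_1$. Differentiating the integral equation gives (2.3) with all derivatives.

Near zero, put $W=a-b\log s+f$ with $b>0$, and solve
$$f(s)=\int_0^s\xi\log(s/\xi)\,(W-W^{p-1})(\xi)\,d\xi .$$
For $s_1$ small, this is a smooth contraction of the unit ball of $C_b((0,s_1])$, locally uniformly in $(a,b)$. The solution $f$ and all its derivatives in $(\log s,a,b)$ are $O(s)$. The function $W_1$ has this form. The Jacobian of $(a,b)\mapsto(W,sW')|_{s=s_1}$ is a constant Wronskian, equal to $-1$. Hence, for $c$ near $c_1$, $W(\cdot;c)$ extends to a positive solution on $(0,\infty)$, with smooth coefficients $a(c),b(c)$.

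The function $\omega^{1/\sigma}W(\sqrt\omega r;c)$ satisfies the boundary condition of $H_\alpha$ exactly when
$$a(c)/b(c)=2\pi\alpha+\tfrac12\log\omega .$$
If $(a/b)'(c_1)=0$, then $\partial_cW$, rescaled, would satisfy the same boundary condition and be a nonzero element of $\ker L_+$. So $(a/b)'(c_1)\ne0$, and the last equation defines a smooth $c(\omega)$ with $c'\ne0$. By (K2), the corresponding solution is $u_\omega$. ∎

## 3. The invariant surface

For $u=u_\omega$, put $V=u^\sigma$ and
$$X=-\frac{ru'}u,\qquad Y=r^2V,\qquad Z=\omega r^2 .$$
These quantities are unchanged by the rescaling in Lemma 1. Equation (2.2) becomes
$$X_t=A:=X^2+Y-Z,\qquad Y_t=(2-\sigma X)Y,\qquad Z_t=2Z. \tag{3.1}$$

**Lemma 2.** *We have $A>0$ and $X>0$ for all $r>0$. Moreover,*
$$\omega M=2k\,d+\frac{q^2}{4\pi}. \tag{3.2}$$

*Proof.* Let $J=r^2\bigl(u'^2-\omega u^2+\frac2pu^p\bigr)$. Then
$$J'=2ru^2\Bigl(\frac2pV-\omega\Bigr),\qquad J(0+)=\kappa^2,\qquad J(\infty)=0 .$$
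Since $V$ decreases from $\infty$ to $0$, the function $J$ first increases and then decreases. So $J>0$, and $u^2A\ge J>0$. Since $X\to0$ as $r\to0$, also $X>0$. Integrating $J'$ and using (2.1) gives (3.2). ∎

Let $w(r)=\omega^{1/\sigma}(\partial_cW)(\sqrt\omega r;c(\omega))$. It solves
$$w''+\frac{w'}r=\bigl(\omega-(p-1)V\bigr)w .$$
It is positive for large $r$, decays exponentially, and is $O(|\log r|)$ at $0$. For $r\ge0$ put
$$I_0(r)=\int_r^\infty uw\,\xi\,d\xi,\qquad I_1(r)=\int_r^\infty Vuw\,\xi\,d\xi .$$
Then, for $r>0$,
$$ru^2(w/u)'=\sigma I_1, \tag{3.3}$$
$$(2-\sigma X)I_1+Auw=2\omega I_0, \tag{3.4}$$
$$I_0(r)=\frac{I_1(r)}{V(r)}+\int_r^\infty I_1\,(1/V)'\,d\xi . \tag{3.5}$$

Identity (3.3) is the Wronskian identity for $u$ and $w$. For (3.4), use
$$(uw)_t=-2Xuw+\sigma I_1,\qquad A_t=2XA+(2-\sigma X)Y-2Z .$$
These show that both sides have $t$-derivative $-2Zuw$, and both sides vanish at infinity. Identity (3.5) is an integration by parts. Its boundary term at infinity vanishes because $0<I_1\le VI_0$ for large $r$.

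**Lemma 3.** *We have $I_0,I_1>0$ on $[0,\infty)$ and $VI_0>I_1$ on $(0,\infty)$. The quotient $w/u$ is strictly increasing.*

*Proof.* Suppose that $I_1$ has a zero, and let $r_0\ge0$ be the largest one. On $(r_0,\infty)$ we have $I_1>0$. So $w/u$ increases there by (3.3), and $I_0(r_0)>0$ by (3.5).

Since $I_1(r_0)=0$, the function $w$ is negative somewhere in $(r_0,\infty)$. As $w/u$ increases, $w<0$ immediately to the right of $r_0$. There (3.4) and $A>0$ give $2\omega I_0\le(2-\sigma X)I_1$. Letting $r\downarrow r_0$ yields $I_0(r_0)\le0$, a contradiction.

Hence $I_1>0$ on $[0,\infty)$. The other claims follow from (3.3) and (3.5). ∎

Regard $X,Y,Z$ as functions of $(s,c)$, where $s=\sqrt\omega r$. Then
$$Z=s^2,\qquad \partial_cX=-r(w/u)'=-\frac{\sigma I_1}{u^2}<0,\qquad \partial_cY=\frac{\sigma Yw}u .$$
So $(X,Z)$ are local coordinates, and locally $Y=F(X,Z)$ with $F$ smooth. The derivatives
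$$R=F_X,\qquad P=F_Z,\qquad B=F_{ZZ}$$
are well-defined smooth functions of $(t,\omega)$. By (3.1), differentiation in $t$ at fixed $\omega$ is the operator $A\partial_X+2Z\partial_Z$, and
$$(X^2+F-Z)F_X+2ZF_Z=(2-\sigma X)F. \tag{3.6}$$
From $R=\partial_cY/\partial_cX$, (3.6), (3.4) and Lemma 3, we get
$$R=-\frac{Yuw}{I_1},\qquad P=\frac{VI_0}{I_1}>1 . \tag{3.7}$$

**Lemma 4.** *As $r\to0$, $X^\sigma P\to g'(\omega)$ and $X^\sigma ZB\to\omega g''(\omega)$. Moreover, $g'>0$.*

*Proof.* Write $\mathcal O$ for any function of $(t,\omega)$ which, with all its derivatives, is $O(|t|^{-N})$ for every $N$ as $t\to-\infty$, locally uniformly in $\omega$. By (2.4),
$$X=\ell^{-1}+\mathcal O,\qquad X^\sigma Y=e^{2t}(g+\mathcal O),\qquad Z=e^{2t}\omega .$$
In particular $X_\omega/X_t=\mathcal O$. So differentiation in $Z$ at fixed $X$ is
$$\partial_Z=e^{-2t}\bigl((1+\mathcal O)\partial_\omega+\mathcal O\,\partial_t\bigr).$$
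Applying it once and twice to $X^\sigma Y$ gives
$$X^\sigma P=g'+\mathcal O,\qquad X^\sigma B=e^{-2t}(g''+\mathcal O).$$
Finally, $X^\sigma V\to g$. So (3.7) gives $g'=g\,I_0(0)/I_1(0)>0$. ∎

## 4. Concavity

### The region where $w>0$

**Lemma 5.** *If $w(r_1)>0$, then $B\le0$ at $r_1$.*

*Proof.* By Lemma 3, $w>0$ on $[r_1,\infty)$. Let $X_1=X(r_1)$. Since $\partial_cX\neq0$, there is a smooth $\tilde c(\lambda)$, defined for $\lambda$ near $\omega$, such that
$$v_\lambda(r)=\lambda^{1/\sigma}W(\sqrt\lambda r;\tilde c(\lambda))$$
satisfies $v_\omega=u$ and $-r_1v_\lambda'(r_1)/v_\lambda(r_1)=X_1$. The function $v_\lambda$ solves (2.2) with frequency $\lambda$, and
$$V_1(\lambda):=v_\lambda(r_1)^\sigma=r_1^{-2}F(X_1,\lambda r_1^2).$$
We must show that $V_1''(\omega)\le0$.

*Step 1: a change of variables.* Use $\tau=\log\bigl(v_\lambda(r_1)/v_\lambda(r)\bigr)\in[0,\infty)$ as the independent variable. Take as unknowns
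$$\zeta=(v_\lambda'/v_\lambda)^2,\qquad \rho=r^{-2}.$$
Since $d\tau/dr=\sqrt\zeta>0$, equation (2.2) becomes
$$\zeta_\tau=2\zeta-2\zeta^{1/2}\rho^{1/2}+2V_1(\lambda)e^{-\sigma\tau}-2\lambda,\qquad \rho_\tau=-2\zeta^{-1/2}\rho^{3/2}.$$
The initial values $\zeta(0)$ and $\rho(0)$ do not depend on $\lambda$.

Let dots denote $\lambda$-derivatives at fixed $\tau$, evaluated at $\lambda=\omega$. Put $\delta=\dot\zeta/\zeta-\dot\rho/\rho$. For $f=\zeta^a\rho^{1-a}$ one has
$$\ddot f=f_\zeta\ddot\zeta+f_\rho\ddot\rho-a(1-a)f\delta^2 .$$
Since $\sqrt{\zeta/\rho}=X$, we obtain
$$\begin{aligned}
\ddot\zeta_\tau&=(2-X^{-1})\ddot\zeta-X\ddot\rho+\tfrac12X\rho\,\delta^2+2V_1''(\omega)e^{-\sigma\tau},\\
\ddot\rho_\tau&=X^{-3}\ddot\zeta-3X^{-1}\ddot\rho-\tfrac32X^{-1}\rho\,\delta^2 .
\end{aligned} \tag{4.1}$$

*Step 2: positive multipliers.* Let $\nu=r(wu''-w'u')$. Differentiating (2.2) gives
$$(ru'')'=r\bigl(\omega-(p-1)V\bigr)u'+\frac{u'}r .$$
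Hence $\nu'=wu'/r<0$ on $[r_1,\infty)$. Since $\nu(\infty)=0$, we have $\nu>0$ there. Therefore
$$m=-\frac{ru^2w}{u'},\qquad n=r^3\nu$$
are positive on $[r_1,\infty)$. Their $r$-derivatives are
$$m'=\frac{1-2X}r\,m+\frac{r^2\nu}{X^2},\qquad n'=\frac{3n}r+r^2wu' .$$
As $\partial_\tau=(r/X)\partial_r$, this reads
$$m_\tau=-(2-X^{-1})m+X^{-3}n,\qquad n_\tau=3X^{-1}n-Xm .$$
Combining with (4.1), we find
$$\bigl(m\ddot\zeta-n\ddot\rho\bigr)_\tau=\tfrac12\bigl(Xm+3X^{-1}n\bigr)\rho\,\delta^2+2V_1''(\omega)\,m\,e^{-\sigma\tau}. \tag{4.2}$$

*Step 3: integration.* The quantity $m\ddot\zeta-n\ddot\rho$ vanishes at $\tau=0$. By (2.3), $\partial_r\tau\to\sqrt\lambda$ as $r\to\infty$, and all derivatives of $\tau$ in $(r,\lambda)$ grow at most polynomially. By implicit differentiation, so do $\ddot\zeta$ and $\ddot\rho$. The functions $m$ and $n$ decay exponentially.

The right side of (4.2) therefore has integral zero over $(0,\infty)$. Its first term is nonnegative and $m>0$. Hence $V_1''(\omega)\le0$. ∎

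### From there to the origin

**Proposition 6.** *For every $\omega>\omega_0$, $g''(\omega)<0$.*

*Proof.* Differentiating (3.6) once and twice in $Z$ gives
$$P_t=-\sigma XP-(P-1)R, \tag{4.3}$$
$$B_t=-(2+\sigma X+R)B-2(P-1)F_{XZ}.$$
Also $P_t=AF_{XZ}+2ZB$. Eliminating $F_{XZ}$, we see that $\Sigma=X^\sigma ZB$ satisfies
$$\Sigma_t=h\Sigma-\frac{2X^\sigma Z(P-1)}A\,P_t,\qquad h=\frac{\sigma(Y-Z)}X-R+\frac{4Z(P-1)}A. \tag{4.4}$$

As $t\to-\infty$, (2.4) and (3.7) give
$$X\sim|t|^{-1},\qquad A\sim|t|^{-2},\qquad P\asymp|t|^\sigma,\qquad Y,Z,R=O(e^t).$$
So $h$ is integrable at $-\infty$. By (4.3), $P_t<0$ for all sufficiently negative $t$.

We claim that there is $t_1$ with $\Sigma(t_1)\le0$ and $P_t<0$ on $(-\infty,t_1)$. By Lemma 3 there are two cases.

* If $w>0$ everywhere, then $\Sigma\le0$ everywhere by Lemma 5. Any sufficiently negative $t_1$ will do.
* Otherwise $w$ has exactly one zero, which we call $e^{t_1}$. Lemma 5 and continuity give $\Sigma(t_1)\le0$. For $t<t_1$ we have $w<0$. Then $R>0$ and $P>1$ by (3.7), so $P_t<0$ by (4.3).

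By (4.4), the function $\Sigma(t)\exp\bigl(-\int_{-\infty}^th\bigr)$ is strictly increasing on $(-\infty,t_1]$. It is nonpositive at $t_1$, so its limit at $-\infty$ is strictly negative. By Lemma 4, this limit is $\omega g''(\omega)$. ∎

## 5. The mass curve and the ground states

**Lemma 7.** *As $\omega\downarrow\omega_0$, both $d$ and $M$ tend to $0$. As $\omega\to\infty$, $\omega^{1-k}M\to\|U\|_2^2$.*

*Proof.* For $\omega>\omega_0$,
$$d(\omega)=\frac\sigma{2p}\,\inf_{v\ne0}\Bigl(\frac{Q_\omega(v)}{\|v\|_p^2}\Bigr)^{p/\sigma},\qquad Q_\omega(u_\omega)=pk\,d(\omega).$$
Testing with the eigenfunction $\mathcal G_{\omega_0}$ gives $d\le C(\omega-\omega_0)^{k+1}$. Since $(\omega-\omega_0)M\le Q_\omega(u_\omega)$, we get $M\le C(\omega-\omega_0)^k$.

Let $C_0=\inf_{\phi\in H^1\setminus\{0\}}\|\phi\|_{H^1}^2/\|\phi\|_p^2$, which is attained by $U$. By scaling and Cauchy–Schwarz, every $v=\phi_\omega+q\mathcal G_\omega$ satisfies
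$$\|v\|_p\le\|\phi_\omega\|_p+|q|\,\|\mathcal G_\omega\|_p\le\omega^{-1/p}\bigl(C_0^{-1}+\beta_\omega^{-1}\|\mathcal G_1\|_p^2\bigr)^{1/2}Q_\omega(v)^{1/2}.$$
This bounds $d$ from below, and testing with $U(\sqrt\omega\,\cdot)$ bounds it from above. Since $\beta_\omega\to\infty$, we obtain $\omega^{-k}d\to\frac\sigma{2p}\|U\|_p^p$.

Also $\beta_\omega q(\omega)^2\le Q_\omega(u_\omega)$, so $q^2=o(\omega^k)$. Now (3.2) gives $\omega^{1-k}M\to\frac2p\|U\|_p^p$. This equals $\|U\|_2^2$ by Pohozaev's identity. ∎

**Proof of Theorem A.** The claims on $q^{p-2}=(2\pi)^\sigma g$ are Lemma 4 and Proposition 6. Since $q$ is smooth, (2.1) and (3.2) show that $M$ is smooth and that
$$\omega M'=(k-1)M+\frac{(q^2)'}{4\pi}. \tag{5.1}$$
If $p\le4$, then $k\ge1$. Since $q'>0$, we get $M'>0$.

If $p>4$, then $0<k<1$. So $q^2=4\pi^2g^k$ has strictly negative second derivative. Differentiating (5.1) gives
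$$\bigl(\omega^{2-k}M'\bigr)'=\frac{\omega^{1-k}(q^2)''}{4\pi}<0. \tag{5.2}$$
By Lemma 7, $M$ tends to $0$ at both ends of $(\omega_0,\infty)$, so it has a critical point $\omega_*$. By (5.2), $M'$ is positive before $\omega_*$ and negative after it, and $M''(\omega_*)<0$. ∎

**Proof of Theorem B.** By Theorem A and Lemma 7, $M$ is an increasing diffeomorphism onto $(0,\infty)$ if $p<4$, and onto $(0,\|U\|_2^2)$ if $p=4$. If $p>4$, it increases from $0$ to $M(\omega_*)$ and then decreases to $0$. Together with (K2) and $q'>0$, this proves all the statements on bound states.

It remains to identify the ground states for $p\le4$. Put
$$\Phi(\omega)=d(\omega)-\frac{\omega\mu}2,\qquad\omega\in\mathbb R.$$
This function is continuous. Its derivative is $-\mu/2$ for $\omega<\omega_0$ and $(M-\mu)/2$ for $\omega>\omega_0$. Each $v\in D_\mu$ lies on $N_{\omega_v}$, where $\omega_v=(\|v\|_p^p-Q(v))/\mu$. Hence
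$$E(v)=S_{\omega_v}(v)-\frac{\omega_v\mu}2\ge\Phi(\omega_v). \tag{5.3}$$

In case 1, $\omega_\mu$ is the unique global minimum point of $\Phi$. Thus $E(v)\ge\Phi(\omega_\mu)=E(u_{\omega_\mu})$. Equality forces $\omega_v=\omega_\mu$ and $S_{\omega_\mu}(v)=d(\omega_\mu)$. By (K1) and (K2), $v=e^{i\theta}u_{\omega_\mu}$.

In case 2, $\Phi$ is strictly decreasing. Given $v\in D_\mu$, choose $\omega>\max(\omega_v,\omega_0)$ and $a>0$ with $au_\omega\in D_\mu$. Since $S_\omega(au_\omega)\le S_\omega(u_\omega)$, (5.3) gives
$$E(au_\omega)\le\Phi(\omega)<\Phi(\omega_v)\le E(v).$$
So $v$ is not a minimizer. ∎

## 6. Stability

We use the criterion of Grillakis, Shatah and Strauss [9], and its degenerate case due to Comech and Pelinovsky [3]. We take both in the form given by Ohta [11, Remark 3, and Theorems 1 and 2 as applied in the proofs of Corollaries 2 and 3].

**Criterion.** Give $D$ a real Hilbert product $(\cdot,\cdot)_D$ for which multiplication by $i$ is skew-symmetric. Assume:

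* **(H1)** The Cauchy problem is locally well posed in $D$ and conserves mass and energy.
* **(H2)** $E\in C^2(D)$, and $\omega\mapsto u_\omega\in D$ is a $C^1$ curve of real bound states.
* **(H3)** $S_\omega''(u_\omega)$ is a compact perturbation of a coercive form. It has exactly one negative eigenvalue, which is simple, and its kernel is $\mathbb R\,iu_\omega$.
* **(H4)** At the frequency considered, $(u_\omega,\cdot)_D=\operatorname{Re}\langle f,\cdot\rangle_{L^2}$ for some $f\in D$.

Then the wave is stable if $M'(\omega)>0$ and unstable if $M'(\omega)<0$. If moreover $E\in C^3(D)$ and the curve is $C^2$, the wave is unstable when $M'(\omega)=0$ and $M''(\omega)\ne0$.

**Proof of Theorem C.** Hypothesis (H1) is [7, Proposition 1.1 and Appendix B]. Since $D\subset L^p$, the energy is $C^2$, and it is $C^3$ for $p>4$. The required regularity of the curve was shown in Section 2. This gives (H2) and the additional hypotheses.

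For (H3), $S_\omega''(u_\omega)=L_+\oplus L_-$ is a compact perturbation of $Q_\omega$. Since $u_\omega$ is a critical point minimizing $S_\omega$ on $N_\omega$, this form is nonnegative on a hyperplane. It is negative in the direction $u_\omega$. Its kernel is given by (K2).

Hypothesis (H4) needs care, because $u_\omega^{p-1}\notin D$. Stability does not depend on the choice among equivalent norms, so we adapt the product to the given frequency. Let $\Pi$ be the $L^2$-orthogonal projection onto $\mathbb Cu_\omega$, and set
$$(v_1,v_2)_D=\operatorname{Re}\langle\Pi v_1,\Pi v_2\rangle_{L^2}+\operatorname{Re}Q_\omega(v_1-\Pi v_1,\,v_2-\Pi v_2).$$
This is an equivalent product for which $i$ is skew-symmetric, and (H4) holds with $f=u_\omega$.

Theorem C now follows from the criterion and Theorem A. ∎

## 7. Non-uniqueness in dimension three

In $\mathbb R^3$, let $2<p<3$ and $\mathcal G=e^{-|x|}/(4\pi|x|)$. For $v=\phi+q\mathcal G$ with $\phi\in H^1$, the form is given by
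$$Q(v)+\|v\|_2^2=\|\phi\|_{H^1}^2+\Bigl(\alpha+\frac1{4\pi}\Bigr)|q|^2 .$$
Write $E_\alpha$ for the energy and $\mathcal E_\alpha$ for its infimum at mass $1$. By [2], this infimum is attained for every $\alpha$, and minimizers are positive and radial up to a phase. Both parts of Theorem D come from the fact that
$$\Gamma:=\|\mathcal G\|_p^p\to\infty\qquad\text{as }p\uparrow3 .$$

**Proof of Theorem D, part 1.** For $q\ge0$, let $f(q)$ be the infimum of $E_0$ over functions of mass $1$ and charge $q$. Then $\mathcal E_\alpha=\inf_q\bigl(f(q)+\alpha q^2/2\bigr)$. This is concave in $\alpha$, hence continuous, and $\mathcal E_\alpha\le f(0)<0$.

For fixed $q$, we have $f(q)/\Gamma\to-q^3/3$ as $p\uparrow3$. The upper bound follows by testing with one fixed function. The lower bound follows from
$$\|v\|_p^p\le(1+\varepsilon)\Gamma q^p+C_\varepsilon\|\phi\|_p^p,\qquad \|\phi\|_p^p\le\|\phi\|_2^2+\|\phi\|_3^3\le C_q\bigl(1+\|\phi\|_{H^1}^{3/2}\bigr),$$
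where the constants do not depend on $p$. So for $p$ near $3$,
$$2f(1)>f(0)+f(\sqrt2).$$
Adding $\alpha q^2/2$ to $f$ preserves this inequality. Hence no ground state has $|q|=1$, whatever $\alpha$ is.

Let $\Lambda_-$ and $\Lambda_+$ be the sets of $\alpha$ admitting a positive ground state with $q\le1$ and with $q\ge1$, respectively. They cover $\mathbb R$. A negative $\alpha\in\Lambda_-$ satisfies $\mathcal E_0+\alpha/2\le f(\sqrt2)+\alpha$. A positive $\alpha\in\Lambda_+$ satisfies $\mathcal E_0+\alpha/2\le f(0)$. So neither set is all of $\mathbb R$, and both are nonempty.

Both sets are closed. Indeed, let $\alpha_n\to\alpha$, with positive ground states $v_n=\phi_n+q_n\mathcal G$. The inequality
$$\mathcal E_{\alpha_n}\ge\mathcal E_{\alpha-1}+\tfrac12(\alpha_n-\alpha+1)q_n^2$$
bounds $q_n$. The estimates above then bound $\phi_n$ in $H^1$. Along a subsequence, $q_n\to q$, and the radial functions $\phi_n$ converge weakly in $H^1$ and strongly in $L^p$. The limit $v$ has charge $q$, mass at most $1$, and $E_\alpha(v)\le\mathcal E_\alpha<0$. If its mass were less than $1$, multiplying $v$ by a constant to reach mass $1$ would strictly lower the energy, which is impossible. So $v$ is a ground state.

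Since $\mathbb R$ is connected, some $\alpha$ lies in $\Lambda_-\cap\Lambda_+$. For this $\alpha$ there is a ground state with $q<1$ and another with $q>1$. ∎

**Proof of Theorem D, part 2.** Let $\hat{\mathcal G}=\Gamma^{-1/p}\mathcal G$. For $y\in[0,1]$ and $z>0$, put
$$\Psi(y,z)=\max\Bigl\{\bigl\|\sqrt{1-y^2}\,\phi+zy\hat{\mathcal G}\bigr\|_p^p:\ \phi\text{ radial},\ \|\phi\|_{H^1}\le1\Bigr\}.$$
By radial compactness, the maximum is attained at some $\phi\ge0$. The function $\Psi$ is continuous.

If $\alpha+\frac1{4\pi}=\Gamma^{2/p}z^{-2}$, then $\max_y\Psi(y,z)$ is the maximum of $\|v\|_p^p$ over radial $v$ with $Q(v)+\|v\|_2^2\le1$. Each nonnegative maximizer, multiplied by a constant that depends only on the maximum value, is a positive radial bound state of frequency $1$. It therefore suffices to find $z$ with two maximizing values of $y$.

Uniformly on the unit ball of $H^1$, as $p\uparrow3$,
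$$\int\bigl(|\phi|^{p-1}\hat{\mathcal G}+|\phi|\hat{\mathcal G}^{p-1}\bigr)\le\|\phi\|_{2(p-1)}^{p-1}\|\hat{\mathcal G}\|_2+\|\phi\|_6\|\hat{\mathcal G}\|_{6(p-1)/5}^{p-1}\to0 .$$
Let $C$ be the norm of the embedding $H^1_{\rm rad}\subset L^3$. It follows that
$$\Psi(y,z)\to C^3(1-y^2)^{3/2}+z^3y^3,$$
uniformly for $y\in[0,1]$ and $z\in[C/2,2C]$.

At $y^2=\frac12$ the limit is at most $2^{-1/2}\max(C^3,z^3)$. So for $p$ near $3$, this $y$ is not a maximum point for any $z\in[C/2,2C]$. For such $p$, the continuous function
$$z\mapsto\max_{y^2\le1/2}\Psi(y,z)-\max_{y^2\ge1/2}\Psi(y,z)$$
is positive at $z=C/2$ and negative at $z=2C$. At a zero of this function there are two distinct maximizing values of $y$. ∎

## References

1. R. Adami, F. Boni, R. Carlone, L. Tentarelli, *Ground states for the planar NLSE with a point defect as minimizers of the constrained energy*, Calc. Var. PDE 61 (2022), 195.
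2. R. Adami, F. Boni, R. Carlone, L. Tentarelli, *Existence, structure, and robustness of ground states of a NLSE in 3D with a point defect*, J. Math. Phys. 63 (2022), 071501.
3. A. Comech, D. Pelinovsky, *Purely nonlinear instability of standing waves with minimal energy*, Comm. Pure Appl. Math. 56 (2003).
4. S. Dovetta, E. Serra, P. Tilli, *Action versus energy ground states in nonlinear Schrödinger equations*, Math. Ann. 385 (2023).
5. D. Finco, D. Noja, *Blow-up and instability of standing waves for the NLS with a point interaction in dimension two*, Z. Angew. Math. Phys. 74 (2023).
6. N. Fukaya, *Uniqueness and nondegeneracy of ground states for 2d-nonlinear scalar field equations with point interaction*, NoDEA 32 (2025); arXiv:2412.14552.
7. N. Fukaya, V. Georgiev, M. Ikeda, *On stability and instability of standing waves for 2d-nonlinear Schrödinger equations with point interaction*, J. Differential Equations 321 (2022); arXiv:2109.04680.
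8. R. Fukuizumi, M. Ohta, T. Ozawa, *Nonlinear Schrödinger equation with a point defect*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).
9. M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987).
10. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
11. M. Ohta, *Instability of bound states for abstract nonlinear Schrödinger equations*, J. Funct. Anal. 261 (2011); arXiv:1010.1511.
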